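\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Card}{Card}
\title{Decoding tree sets by arbitrary morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Uniformly recurrent tree sets are known to be closed under maximal bifix
decoding. We describe their decodings by all nonerasing morphisms. On
$k+1$ letters, such a decoding either has superlinear complexity or has
complexity $dkn+c$ for large $n$, where $d$ counts the factorizations of a
bi-infinite word and $c$ counts the components of the set of cutting
points. It is a tree set exactly when it is of the second kind with $c=1$,
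and it is then uniformly recurrent. We also show that eventually dendric
sets, recurrent or not, are closed under decoding by every finite code.
\end{abstract}
\tableofcontents

\section{Introduction}
The subject of this paper is the behaviour of tree sets under inverse
morphisms. We begin with what is known.

Tree sets, also called dendric sets, were defined in~\cite{Acyclic} by
requiring the extension graph of each word to be a tree. They include
Sturmian sets and regular interval exchange sets. The main theorem of
Berth\'e, De Felice, Dolce, Leroy, Perrin, Reutenauer and
Rindone~\cite[Theorem 6.1]{MBD} says that if $S$ is a uniformly recurrent
tree set and $f$ is a coding morphism for a finite $S$-maximal bifix code,
then $f^{-1}(S)$ is a uniformly recurrent tree set. Its proof rests on the
finite index basis property~\cite{FIB} and on a second closure theorem,
for decoding by return words~\cite[Theorem 5.13]{MBD}.

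Later work has mostly enlarged the class of sets and kept the codes bifix.
Dolce and Perrin treated neutral sets~\cite{DP17}, and proved that complete
bifix decoding preserves eventually dendric shifts and their
threshold~\cite{DP21}. Costa~\cite{Costa} extended the preservation of
uniform recurrence to the bifix codes that he calls charged; see
also~\cite{ACG} for group codes. For a general finite code, he showed that
the decoding of a uniformly recurrent set is a finite union of uniformly
recurrent sets~\cite[Section 7]{Costa}. The opposite question, whether a
morphic \emph{image} of a tree set is a tree set, is studied
in~\cite{GLL,Gheeraert,GL}.

We remove all assumptions on the code. Let $S$ be a uniformly recurrent
tree set on $k+1\ge2$ letters and let $f$ be any nonerasing morphism. The
decoding $T$ is the biextendable part of $f^{-1}(S)$. Our main result
(Theorem~\ref{thMain}) is the following alternative. If $f$ is not
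injective on $T$, the complexity of $T$ is superlinear. Otherwise
\[
\Card\{w\in T\mid |w|=n\}=dkn+c\qquad\text{for all large }n,
\]
where $d$ is the number of factorizations of any point of the shift of
$S$, and $c$ is the number of components of the set $C$ of points having a
factorization with a cut at the origin. Moreover
\begin{center}
\emph{$T$ is a tree set if and only if $c=1$,}
\end{center}
and in that case $T$ is uniformly recurrent and the code is a basis of a
subgroup of index $d$ of the free group. Uniform recurrence holds more
generally for every code which is a basis of a subgroup.

The integer $c$ is the number of connected components of a finite graph.
For a maximal bifix code $C$ is the whole shift, and for a set of return
words it is a cylinder. In both cases $c=1$, so the two closure theorems
of~\cite{MBD} are special cases, with a new proof. Our condition plays the
part of the interval in Rauzy induction~\cite{Rauzy}. The finite graph is a
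version, for cylinders instead of letters, of the graphs used by Gheeraert
and Leroy~\cite{GL} to study images under return morphisms.

Two further results are obtained. The class of eventually dendric sets is
closed under decoding by every finite code, with no recurrence hypothesis
(Theorem~\ref{thEventually}); unlike~\cite{DP21}, we make no claim on the
threshold. And the theorem of~\cite{MBD} has a converse
(Theorem~\ref{thConverse}).

Section~\ref{secPrelim} fixes the notation. Section~\ref{secFact} studies
the factorizations of the points of a minimal shift, and
Section~\ref{secEventually} applies this to eventually dendric sets.
Section~\ref{secLinked} introduces the notion of connectedness which
defines $c$. Section~\ref{secMain} contains the main result, its proof,
and the case of bifix codes.

\section{Preliminaries}\label{secPrelim}
This section gathers the definitions and two known lemmas on extension
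graphs. All alphabets are finite.

\subsection{Words and shifts}
Let $\sigma$ be the shift map on $A^\Z$. A \emph{shift} is a nonempty
closed set $\Omega\subset A^\Z$ with $\sigma\Omega=\Omega$. Its
\emph{language} $S$ is the set of finite factors of its points. The
languages of shifts are the nonempty factorial biextendable sets, and we
use the same adjectives for a shift and its language. The shift is minimal
if and only if $S$ is uniformly recurrent. We write $p_S(n)$ for the number
of words of length $n$ in $S$.

The \emph{past} and the \emph{future} of a point $x$ are
$x^-=\cdots x_{-2}x_{-1}$ and $x^+=x_0x_1\cdots$. A past of $\Omega$ is
\emph{special} if it can be followed by two distinct letters, and a future
is special if it can be preceded by two distinct letters. We set
$[u.v]=\{x\in\Omega\mid x_{[-|u|,|v|)}=uv\}$, and abbreviate
$[\varepsilon.v]$ to $[v]$ and $[u.\varepsilon]$ to $[u.]$.

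In an infinite minimal shift no past is ultimately periodic. Hence the
points of an orbit have distinct pasts, and the points of a nonempty open
set have infinitely many pasts.

The free group on $A$ is denoted $F_A$. Recall that a subgroup of index $i$
has rank $i(\Card(A)-1)+1$, and that $m$ elements which generate a free
group of rank $m$ form a basis~\cite{LS}. For codes we refer to~\cite{BPR}.

\subsection{Extension graphs}
For $w\in S$ and $i,j\ge1$, the bipartite graph $G_{i,j}(w)$ has an edge
from the left vertex $u\in A^i$ to the right vertex $v\in A^j$ whenever
$uwv\in S$. All our graphs are taken without isolated vertices. The
\emph{extension graph} of $w$ is $G(w)=G_{1,1}(w)$. Its numbers of left
vertices, right vertices and edges are $\ell(w)$, $r(w)$ and $e(w)$.

The set $S$ is a \emph{tree set} if every $G(w)$ is a tree. It is a
\emph{tree set of characteristic $c$} if $G(w)$ is a tree for
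$w\ne\varepsilon$ and $G(\varepsilon)$ is a forest with $c$ components. It
is \emph{eventually dendric} if $G(w)$ is a tree for all long enough $w$.
From the identity
\[
p_S(n+2)-2p_S(n+1)+p_S(n)=\sum_{|w|=n}\bigl(e(w)-\ell(w)-r(w)+1\bigr)
\]
one sees that a tree set of characteristic $c$ with $m$ letters satisfies
\begin{equation}\label{eqChar}
p_S(n)=(m-c)n+c\qquad(n\ge1).
\end{equation}
Likewise, if $S$ is eventually dendric, $p_S(n+1)-p_S(n)$ is eventually
constant. We call this constant the \emph{slope} of $S$.

The next two lemmas come from~\cite{Acyclic,DP21}. We include their short
proofs.

\begin{lemma}\label{lemGen}
If $G(w)$ is a tree whenever $|w|\ge m$, then $G_{i,j}(w)$ is a tree
whenever $|w|\ge m$ and $i,j\ge1$.
\end{lemma}
\begin{proof}
One passes from $G_{1,j}(w)$ to $G_{1,j+1}(w)$ by replacing the star of
each right vertex $v$ with the tree $G(wv)$, which has the same left
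vertices. This turns a tree into a tree. One passes in the same way from
$G_{i,j}(w)$ to $G_{i+1,j}(w)$, using the trees $G_{1,j}(uw)$.
\end{proof}

A \emph{simple tree} is a bipartite graph with an edge $(u,v)$ such that
every edge contains $u$ or $v$. Equivalently, it is a tree with at most one
vertex of degree $\ge2$ on each side. A \emph{reduct} of a bipartite graph
is obtained by keeping the edges whose two ends lie in a given set of
vertices, and then identifying some vertices on the same side, parallel
edges being merged. A nonempty reduct of a simple tree is a simple tree.
Indeed, the first step either keeps $(u,v)$ or leaves a star, and the
second step preserves the definition.

\begin{lemma}\label{lemSimple}
Let $S$ be eventually dendric.
\begin{enumerate}
\item[\rm(i)] For each $M$, the graph $G_{M,M}(w)$ is a simple tree for all
long enough $w$.
\item[\rm(ii)] There are finitely many special pasts $y$, and the slope is
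$\sum_y(r(y)-1)$, where $r(y)$ is the number of letters which can follow
$y$. Every long enough word with $r(w)\ge2$ is a suffix of a special past
followed by the same letters. The symmetric statements hold for futures.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta(w)+1$ be the number of $u\in A^M$ with $uw\in S$. For long $w$
the graph $G_{M,1}(w)$ is a tree, so $\delta(w)=\sum_b\delta(wb)$. Thus
$\sum_{|w|=n}\delta(w)$ is eventually constant, and the number of words of
length $n$ with $\delta>0$ is eventually nondecreasing and bounded. Once
this number is constant, each $w$ with $\delta(w)>0$ has exactly one
extension $wb$ with $\delta(wb)>0$, and $\delta(wb)=\delta(w)$. Hence the
tree $G_{M,M}(w)$ has at most one right vertex of degree $\ge2$. By
symmetry we get (i). The case $M=1$ gives (ii) for futures, since then
$\sum_{|w|=n}\delta(w)=p_S(n+1)-p_S(n)$.
\end{proof}

\section{Factorizations}\label{secFact}
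We now define the decoding by a morphism and describe it when the shift is
minimal.

Throughout the paper, $\Omega$ is a shift on $A$ with language $S$, and
$f:B^*\to A^*$ is a nonerasing morphism. We set $X=f(B)$ and
$L=\max_b|f(b)|$. For $y\in B^\Z$, the word $f(y)$ is indexed so that
$f(y_0)$ starts at $0$. Let
\[
Y=\{y\in B^\Z\mid f(y)\in\Omega\},\qquad C=f(Y),\qquad C_b=f(Y\cap[b]).
\]
The language $T$ of $Y$ is the \emph{decoding} of $S$ by $f$. It is the
largest factorial biextendable subset of $f^{-1}(S)$. We assume that it is
not empty. We call $C$ the \emph{cut set}.

A \emph{factorization} of $x\in\Omega$ is a partition of $\Z$ into
intervals, each labelled by a letter $b$ such that $x$ reads $f(b)$ on it.
These labelled intervals are its \emph{blocks}, and their left ends are its
\emph{cuts}. Thus $x\in C$ means that some factorization of $x$ has a cut
at $0$. Since factorizations can be glued at a cut,
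\begin{equation}\label{eqCb}
C_b=C\cap[f(b)]\cap\sigma^{-|f(b)|}C.
\end{equation}

\begin{lemma}\label{lemBound}
If $f$ is injective on $T$, each point of $\Omega$ has at most $L^2$
factorizations.
\end{lemma}
\begin{proof}
Two factorizations with the same last cut $\le-n$ and the same first cut
$\ge n$ coincide between these cuts. There are at most $L^2$ choices for
the two cuts, and $n$ is arbitrary.
\end{proof}

The next proof uses a word of minimal rank, as is usual in the theory of
codes~\cite{BPR}.

\begin{lemma}\label{lemLocal}
Let $\Omega$ be minimal. There is an $N$ such that a past of $\Omega$ is a
left-infinite product of words of $X$ as soon as its last $N$ letters form
a suffix of a word of $X^*$. The same holds for futures and prefixes. In
particular, $C$ and the sets $C_b$ are clopen.
\end{lemma}
\begin{proof}
Take a finite nondeterministic automaton, with set of states $Q$, in which
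the labels of the paths ending in some state $q$ are the suffixes of the
words of $X^*$. For $P\subset Q$, let $P\cdot w$ be the set of ends of the
paths labelled $w$ which start in $P$. Set
$I(w)=\{P\cdot w\mid P\subset Q\}$. Then $I(uw)\subset I(w)$ and
$\Card I(wv)\le\Card I(w)$.

Choose $w_0\in S$ with $\Card I(w_0)$ minimal, and $N$ such that $w_0$
occurs in every word of $S$ of length $N$. If $uw\in S$ and $|w|=N$, then
$I(uw)=I(w)$ by minimality. Comparing the greatest elements, we get
$Q\cdot uw=Q\cdot w$. So if the last $N$ letters of a past form a suffix of
a word of $X^*$, then so do all its finite suffixes, and K\"onig's lemma
gives the factorization. Futures are symmetric. Finally $x\in C$ if and
only if $x^-$ and $x^+$ are both products of words of $X$, and the claim on
$C_b$ follows from~\eqref{eqCb}.
\end{proof}

For a code, the decomposition into minimal shifts in the following
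statement is due to Costa~\cite[Section 7]{Costa}, by a different method.

\begin{proposition}\label{propCover}
Let $\Omega$ be infinite and minimal.
\begin{enumerate}
\item[\rm(i)] If $f$ is not injective on $T$, then $p_T(n)/n\to\infty$.
\item[\rm(ii)] If $f$ is injective on $T$, then distinct factorizations of
a point have no common cut, and $f$ is injective on the pasts and on the
futures of $Y$. All points of $\Omega$ have the same number $d$ of
factorizations, and $Y$ is a disjoint union of at most $d$ infinite minimal
shifts.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) There are $u,v\in T$ with $f(u)=f(v)$ which begin with distinct letters
$b,b'$. Replacing an occurrence of $u$ by $v$ in a point of $Y$, we see
that the open set $C_b\cap C_{b'}$ is not empty. Its points have infinitely
many pasts, and each of these is the image of a special past of $Y$. Hence
$p_T(n+1)-p_T(n)=\sum_{|w|=n}(r(w)-1)$ tends to infinity.

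(ii) Suppose that $x\in C_b\cap C_{b'}$ with $b\ne b'$. By minimality,
$\sigma^tx$ lies in this open set for infinitely many $t$. For each such
$t$, the point $x$ has two factorizations which first differ at the block
starting at $t$. This contradicts Lemma~\ref{lemBound}. So the sets $C_b$
are disjoint, and symmetrically so are the sets $\sigma^{|f(b)|}C_b$.
Therefore a cut determines the whole factorization, and $f:Y\to C$ is a
homeomorphism. If $y,z\in Y$ and $f(y)^+=f(z)^+$, then the point with past
$y^-$ and future $z^+$ has the same image as $y$, whence $y^+=z^+$. The
same argument applies to pasts.

Let $Z\subset Y$ be closed and invariant. The number of factorizations of
$x$ whose sequence of labels lies in $Z$ is
\[
d_Z(x)=\sum_{b\in B}\ \sum_{0\le i<|f(b)|}
\mathbf 1_{\sigma^if(Z\cap[b])}(x).
\]
This function is invariant and upper semicontinuous, hence constant by
minimality. Set $d=d_Y$. When a finite sum of upper semicontinuous
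functions is constant, each term is continuous. So the sets $f(Z\cap[b])$
are open, and $Z$ is open in $Y$. Each minimal subshift $Z$ has $d_Z\ge1$,
so there are at most $d$ of them. The complement of their union is closed
and invariant, hence empty. They are infinite because $\Omega$ has no
periodic point.
\end{proof}

In case (ii) we call $d$ the \emph{degree} of $f$. Each position of a point
is then covered by exactly $d$ blocks. We enlarge $N$ so that the
conditions $\sigma^tx\in C_b$ depend only on $x_{[t-N,t+N)}$. Two points
with the same past then have the same blocks starting at positions
$t\le-N$. This gives the following \emph{matching property}.
\begin{quote}
If $x,x'$ have the same past, each factorization of $x$ coincides near
$-\infty$ with exactly one factorization of $x'$. The same holds for
futures, near $+\infty$.
\end{quote}

\section{Eventually dendric sets}\label{secEventually}
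Here we show that decoding preserves eventually dendric sets. Only the
minimal case is needed for the main result.

\subsection{Minimal shifts}
\begin{proposition}\label{propMinimal}
Let $\Omega$ be infinite and minimal, and let $f$ be injective on $T$, of
degree $d$. Then $S$ is eventually dendric if and only if $T$ is. In this
case the slope of $T$ is $d$ times the slope of $S$.
\end{proposition}
\begin{proof}
Set $M=N+L$. Let $w\in T$ and consider the points $y\,f(w)\,z$ of $\Omega$,
where $y$ is a past and $z$ a future. One has $bwb'\in T$ if and only if,
for one of these points, $y$ has a factorization ending with $b$ and $z$
has a factorization beginning with $b'$. By Lemma~\ref{lemLocal}, these
conditions depend only on the last $M$ letters of $y$ and the first $M$
letters of $z$. When both $y$ and $z$ factorize, $b$ and $b'$ are unique by
Proposition~\ref{propCover}. So the extension graph of $w$ in $T$ is a
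reduct of the graph $G_{M,M}(f(w))$ of $S$. If $S$ is eventually dendric,
it is a tree for long $w$, by Lemma~\ref{lemSimple}.

Conversely, let $v\in S$ be long. A factorization of a point of $[v]$ gives
$v=pf(w)s$ with $w\in T$ and $N\le|p|,|s|<M$, with cuts at both ends of
$f(w)$. By the choice of $N$, every point of $[v]$ has a factorization
containing these blocks. Thus $G(v)$ is the following reduct of the graph
$G_{M,M}(w)$ of $T$. Keep the left vertices $u$ such that $f(u)$ ends with
$p$, and send $u$ to the letter preceding this suffix. Do the same on the
right with $s$. Since $|w|$ tends to infinity with $|v|$, the set $S$ is
eventually dendric if $T$ is.

To compare the slopes, we use asymptotic classes as in~\cite{DP21}.
Consider an eventually dendric shift with no ultimately periodic past. Call
two orbits equivalent if they contain points with the same past. In a given
class, choose a past $y$ of which all the special pasts of the class are
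right extensions; this is possible since they are finitely many. Each orbit
of the class has exactly one point with past $y$. The futures of these
points form a tree whose branch points are the special pasts of the class.
By Lemma~\ref{lemSimple}(ii), the slope is therefore the sum of the numbers
$j-1$, where $j$ runs over the sizes of the classes.

Let $x_1,\dots,x_j$ be points of $\Omega$ with the same past which
represent the orbits of a class. The orbits of $Y$ above them correspond to
the $jd$ factorizations of these points. As the common past is not
ultimately periodic, two of these orbits are equivalent exactly when the
factorizations coincide near $-\infty$. By the matching property they form
$d$ classes of size $j$. All classes of $Y$ arise in this way.
\end{proof}

\subsection{Arbitrary shifts}
We say that a shift $\Omega$ is a \emph{finite enlargement} of a subshift
$\Omega_0$ if $\Omega\setminus\Omega_0$ is a finite union of orbits, and
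every point of $\Omega$ agrees with some point of $\Omega_0$ near $-\infty$
and with some point of $\Omega_0$ near $+\infty$.

\begin{lemma}\label{lemEnlarge}
A finite enlargement $\Omega$ of $\Omega_0$ is eventually dendric if and
only if $\Omega_0$ is.
\end{lemma}
\begin{proof}
Let $S_0$ be the language of $\Omega_0$. Call \emph{defect} a word of
$S\setminus S_0$ whose proper factors are in $S_0$. In a given point, the
occurrences of defects all meet a fixed finite interval, and none contains
another. So they are finitely many. Consequently the set $E$ of points in
which a defect starts at $0$ is finite. Choose $n$ such that, in each
point, all defects lie in one interval of length $n$, and such that the
future and the past of a point of $E$ are determined, within $E$, by their
$n$ letters nearest to the origin. Let $w\in S$ with $|w|\ge2n$.

If $w\notin S_0$, write $w=uv$ where $v$ begins with a defect. One of $u,v$
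has length at least $n$. So $\ell(w)=1$ or $r(w)=1$, and $G(w)$ is a tree.

Let now $w\in S_0$ and $awb\in S$. If $aw,wb\in S_0$, then $awb\in S_0$,
since it is too long to be a defect. If $aw\notin S_0$, then $aw$ begins
with a defect. So $r(aw)=1$, and $wb\in S_0$ because a second defect at the
end would be too far away. The case $wb\notin S_0$ is symmetric. Thus the
extension graph of $w$ in $S$ is obtained from its extension graph in $S_0$
by attaching leaves.
\end{proof}

\begin{lemma}\label{lemStructure}
An eventually dendric shift has finitely many minimal subshifts, and it is
a finite enlargement of their union.
\end{lemma}
\begin{proof}
Let $Z$ be a minimal subshift, with language $S_Z$. We claim that there is
an $m$ such that no word $awb\in S$ satisfies $|w|\ge m$, $w\in S_Z$ and
$aw,wb\notin S_Z$. In such a word $r(w)\ge2$. By Lemma~\ref{lemSimple}, if
$m$ is large, $w$ is a suffix of a special past. This past is a past of $Z$
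if $m$ is large, because there are finitely many special pasts. Its suffix
$a'w$ is then in $S_Z$, so $a'\ne a$, and $a'$ has degree $\ge2$ in $G(w)$.
Since $G(w)$ is a simple tree, $a$ is a leaf. Symmetrically $b$ is a leaf,
and $G(w)$ is not connected. This proves the claim.

It follows that, in any point of $\Omega$, an occurrence of a word of $S_Z$
of length $m$ lies in a half-line all of whose factors are in $S_Z$. In
particular such a word occurs in no other minimal subshift. If there were
infinitely many minimal subshifts, their set of accumulation points would
contain a minimal subshift $Z$, and the words of $S_Z$ of length $m$ would
occur in infinitely many of them. So they are finitely many.

Let $x\in\Omega$, and let $Z$ be a minimal subshift of the set of limit
points of its forward orbit. Words of $S_Z$ of length $m$ occur in $x$
arbitrarily far to the right. Either one of the corresponding half-lines is
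infinite to the right, or all factors of $x$ are in $S_Z$. In both cases
$x$ agrees with a point of $Z$ near $+\infty$. The same argument applies
near $-\infty$.

If $x\notin Z$, shift $x$ so that $x^+$ is a future of $Z$ but
$s=x_{-1}x^+$ is not. Then $x^+$ is special, which leaves finitely many
choices for $s$. The word $s$ is not periodic, since otherwise it would be
a future of $Z$. So the words $us$ with $u\in A^*$ are distinct, and only
finitely many are special futures. Hence $s$ has finitely many pasts, and
$x$ belongs to one of finitely many orbits.
\end{proof}

\begin{theorem}\label{thEventually}
Let $S$ be an eventually dendric set, recurrent or not. If $f$ is injective
on the decoding $T$, and in particular if $f$ is a coding morphism for a
finite code, then $T$ is eventually dendric.
\end{theorem}
\begin{proof}
Let $\Omega_0$ be the union of the minimal subshifts of $\Omega$ and
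$Y_0=\{y\in Y\mid f(y)\in\Omega_0\}$. By Lemmas~\ref{lemStructure}
and~\ref{lemBound}, $Y\setminus Y_0$ is a finite union of orbits. Let
$y\in Y$. Then $f(y)$ agrees near $+\infty$ with a point $x$ of a minimal
subshift $Z$. Let $t$ be a large cut of $f(y)$. By Lemma~\ref{lemLocal}
applied to $Z$, the part of $x$ to the left of $t$ is a product of words of
$X$. Continuing with the blocks of $y$, we obtain a point of $Y_0$ which
agrees with $y$ near $+\infty$. The same holds near $-\infty$, so $Y$ is a
finite enlargement of $Y_0$.

A finite disjoint union of shifts is eventually dendric if and only if each
term is, because a long word occurs in only one term. By
Lemma~\ref{lemEnlarge}, every minimal subshift of $\Omega$ is thus
eventually dendric. Its decoding is empty, or finite, or eventually dendric
by Proposition~\ref{propMinimal}. So $Y_0$ is eventually dendric, and $Y$
is too, by Lemma~\ref{lemEnlarge}.
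\end{proof}

\section{Linked sets}\label{secLinked}
We introduce a notion of connectedness for closed subsets of a shift, and
show that the linked sets of a tree set behave like subtrees of a tree.

\subsection{Components}
Two points are \emph{adjacent} if they have the same past or the same
future. A finite partition of a closed set $D$ into nonempty closed sets is
\emph{separated} if points in different parts are never adjacent. Let
$c(D)$ be the supremum of the sizes of the separated partitions, with
$c(\emptyset)=0$. We say that $D$ is \emph{linked} if $c(D)=1$. If $c(D)$
is finite, there is a finest separated partition. Its parts are linked, and
we call them the \emph{components} of $D$.

Three remarks will be used without comment. A locally constant function on
a linked set which takes equal values at adjacent points is constant. The
union of two linked sets which contain adjacent points is linked. If
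$D\subset[w]$, then $c(\sigma^{|w|}D)=c(D)$, because two points of $[w]$
are adjacent if and only if their images under $\sigma^{|w|}$ are.

Let $G_n(D)$ be the subgraph of $G_{n,n}(\varepsilon)$ formed by the edges
$(x_{[-n,0)},x_{[0,n)})$ with $x\in D$. Its connected components define a
separated partition of $D$. Conversely, by compactness, the parts of a
separated partition give vertex-disjoint graphs for large $n$. Hence the
number of components of $G_n(D)$ is at most $c(D)$ and tends to $c(D)$. The
same argument shows that $[w]$ is linked if and only if all the graphs
$G_{n,n}(w)$ are connected.

By Lemma~\ref{lemGen}, in an eventually dendric shift the cylinders of long
words are linked. In the shift of a tree set all nonempty cylinders $[u.v]$
are linked, including $\Omega$ itself. A clopen set $D$ is then a disjoint
union of finitely many cylinders, and \emph{$c(D)$ is the number of
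connected components of the finite graph on these cylinders, two of them
being joined when they contain adjacent points}. The edges come from the
special pasts and futures. On $k+1$ letters there are at most $k$ of each.

\begin{lemma}\label{lemTree}
Let $\Omega$ be the shift of a tree set.
\begin{enumerate}
\item[\rm(i)] A nonempty intersection of two linked sets is linked.
\item[\rm(ii)] Let $D$ be a disjoint union of finitely many closed sets
$D_{ij}$ with $c(D_{ij})<\infty$. Suppose that points with the same past
have the same index $i$, and points with the same future have the same
index $j$. Set $D_i=\bigcup_jD_{ij}$ and $D^j=\bigcup_iD_{ij}$. Then
\[
c(D)+\sum_{i,j}c(D_{ij})=\sum_ic(D_i)+\sum_jc(D^j).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $D,E$ be linked and meet. Let $D^{(n)}$ be the union of the
cylinders $[u.v]$ with $|u|=|v|=n$ which meet $D$, and define $E^{(n)}$
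likewise. These sets are linked. For $m\ge n$, the graph
$G_m(D^{(n)}\cap E^{(n)})$ is formed by the common edges of two subtrees of
the tree $G_{m,m}(\varepsilon)$, so it is connected. Thus
$D^{(n)}\cap E^{(n)}$ is linked. For fixed $m$, compactness gives
$G_m(D\cap E)=G_m(D^{(n)}\cap E^{(n)})$ for large $n$, so this graph is
connected.

(ii) For large $n$, the graphs $G_n(D_i)$ have no left vertex in common and
the graphs $G_n(D^j)$ have no right vertex in common. The identity
therefore holds if $c$ is replaced by the number of left vertices of $G_n$,
by its number of right vertices, or by its number of edges. All these
graphs are forests, so for large $n$ the value of $c$ is the number of
vertices minus the number of edges.
\end{proof}

\subsection{Embeddings}
An \emph{embedding} of a shift $Z$ in a shift $\Omega$ is a continuous map
$h:Z\to\Omega$ such that two points have the same past if and only if their
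images do, and likewise for futures. It need not commute with $\sigma$. It
is a homeomorphism onto its image and it preserves $c$. So
Lemma~\ref{lemTree} holds in any shift embedded in the shift of a tree set.

\begin{proposition}\label{propEmbed}
Let $h$ be an embedding of a shift $Z$, with language $T$, in the shift of
a tree set.
\begin{enumerate}
\item[\rm(i)] If the cylinders of the letters of $T$ are linked, then $T$
is a tree set of characteristic $c(Z)$.
\item[\rm(ii)] If $h(Z)$ is open, then $T$ is the image of a tree set $T'$
of characteristic $c(Z)$ under a letter-to-letter morphism, and each
nonempty $w\in T$ has exactly $c([w])$ preimages in $T'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\sigma[bw]=\sigma[b]\cap[w]$. By Lemma~\ref{lemTree}(i) and
induction, $[w]$ is linked for every nonempty $w\in T$. Applying
Lemma~\ref{lemTree}(ii) to the partition of $[w]$ into the sets $[a.wb]$,
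we get
\[
c([w])=\ell(w)+r(w)-e(w)\qquad(w\in T).
\]
For $w\ne\varepsilon$ the graph $G(w)$ is connected, so it is a tree. The
sets $[a.]$ and $[b]$ being linked, each connected component of
$G(\varepsilon)$ corresponds to a component of $Z$. So $G(\varepsilon)$ has
$c(Z)$ components, and the formula shows that it is a forest.

(ii) Each set $h([b])$ is clopen, so $[b]$ has finitely many components.
Take the components of all the sets $[b]$ as a new alphabet. For $z\in Z$,
let $z'_i$ be the component which contains $\sigma^iz$. The map
$z\mapsto z'$ is a conjugacy onto a shift $Z'$, with a letter-to-letter
inverse. Let $T'$ be the language of $Z'$.

If $y,z$ have the same past and $i<0$, then $\sigma^iy$ and $\sigma^iz$ are
adjacent points of the same set $[b]$, so $y'_i=z'_i$. The same holds for
$i\ge0$ if they have the same future. Thus $z'\mapsto h(z)$ is an
embedding. The cylinders of the letters of $T'$ are linked, and (i) applies
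to $Z'$. Finally, adjacent points $y,z$ of $[w]$ satisfy $y'_i=z'_i$ for
$0\le i<|w|$. So the cylinders of the preimages of $w$, which are linked,
correspond to the components of $[w]$.
\end{proof}

\section{Decoding of tree sets}\label{secMain}
We come to the main result. After stating it and giving examples, we prove
it, and then return to bifix codes.

\subsection{Main result}
Letters which do not occur in $T$ can be discarded, so we assume that
$B\subset T$. We say that $f$ is \emph{free} if it extends to an injective
morphism from $F_B$ to $F_A$. This means that the words $f(b)$ form a basis
of the subgroup $H$ which they generate.

\begin{theorem}\label{thMain}
Let $S$ be a uniformly recurrent tree set containing an alphabet $A$ with
$k+1\ge2$ letters, and let $T$ be its decoding by a nonerasing morphism
$f$. If $f$ is not injective on $T$, then $p_T(n)/n\to\infty$, and $T$ is
not a tree set. If $f$ is injective on $T$, let $d$ be its degree and let
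$c$ be the number of components of its cut set. Then the following hold.
\begin{enumerate}
\item[\rm(i)] The set $T$ is eventually dendric, and is a union of at most
$\min(c,d)$ uniformly recurrent sets. It is a letter-to-letter image of a
tree set of characteristic $c$ on $dk+c$ letters. One has
$p_T(n)\le dkn+c$, with equality for all large $n$.
\item[\rm(ii)] The set $T$ is a tree set if and only if $c=1$. In this case
$f$ is free.
\item[\rm(iii)] If $f$ is free, then $T$ is uniformly recurrent and $H$ has
index $d$ in $F_A$.
\end{enumerate}
In particular, $T$ is a uniformly recurrent tree set if and only if $f$ is
injective on $T$ and its cut set is linked.
\end{theorem}

The first example recovers the closure theorems of~\cite{MBD}.

\begin{example}\label{exKnown}
Let $X$ be a finite $S$-maximal bifix code, with coding morphism $f$. For
any recurrent set $S$, every word of $S$ is then a prefix of a word of
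$X^*$ and a suffix of a word of $X^*$~\cite[Theorem 4.2.2]{BDPRR}. So
$C=\Omega$, and gluing factorizations gives $T=f^{-1}(S)$. If $S$ is a tree
set, then $c=1$.

Let now $X$ be the set of first right return words to $w$. Every long
enough product of words of $X$ ends with $w$, and cutting after each
occurrence of $w$ gives a factorization. So $C=[w.]$, $c=d=1$, and $T$ is
the derived set.
\end{example}

\begin{example}
Suppose that the letter $a$ is always followed by the letter $b\ne a$, and
let $X=\{ab\}\cup(A\setminus\{a\})$. Then $C=\Omega\setminus[a.]$. Join two
letters when they can precede a common future. The decoding is a tree set
if and only if this graph stays connected when $a$ is deleted. This is
always so when $S$ is the language of an Arnoux--Rauzy word, since the
graph is then complete. For instance, the decoding of the Tribonacci set by
$\{a,ba,c\}$ is a uniformly recurrent tree set, although this code is
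neither bifix nor a set of return words.
\end{example}

The next two examples show that both conclusions of the theorem
of~\cite{MBD} can fail for prefix codes.

\begin{example}
Let $S$ be a Sturmian set on $\{a,b\}$ in which consecutive letters $b$ are
separated by three or four letters $a$. The prefix code $X=\{aa,ab,baaa\}$
is a basis of the subgroup of elements of even length. The factorizations
are obtained from the two factorizations in blocks of length $2$ by merging
each block $ba$ with the next one. So $d=2$ and $C=[b.]\cup[aa.]$. A future
begins with $aaa$ in the first cylinder and never does in the second, so
$c=2$. Thus $T$ is uniformly recurrent, has complexity $2n+2$ for large
$n$, and is not a tree set.
\end{example}

\begin{example}
Let $S$ be the Fibonacci set and let $X$ be the prefix code
$\{ab,aab,baa,babaa\}$. It is the union of the sets of first right return
words to $b$ and to $aa$. Every word of $X$ ends with $b$ or $aa$, so a
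point has just two factorizations, one cutting after each $b$ and the other
after each $aa$. The decoding is the union of two Sturmian sets on disjoint
alphabets, and is not recurrent.
\end{example}

\subsection{Proof of the main result}
We start with the criterion for being a tree set. It needs no recurrence,
provided that $f$ is injective on one-sided words, as it is for a bifix
code.

\begin{proposition}\label{propCriterion}
Let $S$ be any tree set, and suppose that $f$ is injective on the pasts and
on the futures of $Y$. Then $T$ is a tree set if and only if $C$ is linked.
\end{proposition}
\begin{proof}
The map $f$ is an embedding of $Y$ in $\Omega$ with image $C$. If $T$ is a
tree set, then $Y$ is linked, and so is $C$. Conversely, suppose that $C$
is linked. By Lemma~\ref{lemTree}(i), $C\cap[f(b)]$ is linked.
By~\eqref{eqCb},
\[
\sigma^{|f(b)|}C_b=\sigma^{|f(b)|}\bigl(C\cap[f(b)]\bigr)\cap C,
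\]
so $C_b$ is linked too. Proposition~\ref{propEmbed}(i) shows that $T$ is a
tree set of characteristic $1$.
\end{proof}

In the next three lemmas, $\Omega$ is infinite and minimal, $A\subset S$,
and $f$ is injective on $T$, of degree $d$. For $x\in\Omega$, define
$g_t\in F_A$ by $g_0=1$ and $g_{t+1}=g_tx_t$ for $t\in\Z$. If $\lambda$ is
a factorization of $x$, the coset
\[
\kappa(x,\lambda)=Hg_t^{-1}
\]
is the same for all cuts $t$ of $\lambda$.

\begin{lemma}\label{lemUpper}
If $\Omega$ is linked, then $[F_A:H]\le d_Z\le d$ for every minimal
subshift $Z$ of $Y$.
\end{lemma}
\begin{proof}
Let $K(x)$ be the set of cosets $\kappa(x,\lambda)$, where $\lambda$ runs
over the $d_Z$ factorizations of $x$ with labels in $Z$. It is a locally
constant function of $x$, since the sets $f(Z\cap[b])$ are clopen. If
$x,x'$ are adjacent, matching factorizations of $x$ and $x'$ have a common
cut on the side where the two points agree. So they have the same coset.
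Their labels lie in the same minimal subshift, so $K(x)=K(x')$. Hence $K$
is constant. Since $K(\sigma x)=K(x)x_0$, we have $Ka=K$ for each letter
$a$. Thus $K$ contains all the right cosets of $H$.
\end{proof}

\begin{lemma}\label{lemFree}
If $f$ is free, then $[F_A:H]\ge d$.
\end{lemma}
\begin{proof}
We show that the factorizations of a point $x$ have distinct cosets.
Suppose that $\kappa(x,\lambda)=\kappa(x,\lambda')$. The elements $g_t$,
for $t$ a cut of $\lambda$ or of $\lambda'$, lie in a single left coset of
$H$. View this coset as the Cayley tree of $H$ for the basis $X$. Each of
$\lambda,\lambda'$ traces in it a bi-infinite path without backtracking.
Every cut $t$ of $\lambda$ is at distance at most $L$ from a cut $t'$ of
$\lambda'$, and $g_t^{-1}g_{t'}$ takes finitely many values. So the first
path stays at a bounded distance from the second. In a tree, this forces
them to meet. But $g_t=g_{t'}$ implies $t=t'$, so $\lambda$ and $\lambda'$
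have a common cut and are equal.
\end{proof}

\begin{lemma}\label{lemLower}
If $S$ is a tree set and $C$ is linked, then $[F_A:H]\ge d$.
\end{lemma}
\begin{proof}
We construct a transitive action of $F_A$ on $d$ points in which $H$ fixes
a point. Set $M=N+L$ and consider the tree $G_{2M,2M}(\varepsilon)$. The
left vertex $x_{[-2M,0)}$ determines the $d$ blocks of $x$ which cover the
position $-M$. The right vertex $x_{[0,2M)}$ determines the $d$ blocks
which cover $M$. The edge between them determines all the blocks in
between, and hence a bijection between these two sets of blocks. Since the
graph is a tree, the blocks attached to each vertex can be numbered from
$1$ to $d$ so that all these bijections preserve the numbers.

Each factorization $\lambda$ of a point $x$ receives in this way a number
$\nu(x,\lambda)$. Matching factorizations of adjacent points receive the
same number, because they share the block covering $-M$ or the block
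covering $M$.

For $x\in[a]$, consider the permutation
$\nu(x,\lambda)\mapsto\nu(\sigma x,\sigma\lambda)$ of $\{1,\dots,d\}$. It
is locally constant in $x$. It is the same at adjacent points of $[a]$,
since $\sigma$ preserves their common past or future, and the matching. As
$[a]$ is linked, it depends only on $a$. We obtain a right action of $F_A$
such that
\[
\nu(\sigma^tx,\sigma^t\lambda)=\nu(x,\lambda)\cdot g_t\qquad(t\in\Z).
\]

For $x\in C$, let $\lambda_x$ be the factorization with a cut at $0$. The
number $\nu(x,\lambda_x)$ is locally constant on $C$. It is the same at
adjacent points of $C$, because $f$ is injective on pasts and futures. As
$C$ is linked, it is constant, say equal to $1$. Taking $x\in C_b$ and
$t=|f(b)|$, we get $1\cdot f(b)=1$. So $H$ fixes $1$. Since every
factorization has a cut, every number is in the orbit of $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
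The shift $\Omega$ is minimal, and infinite by~\eqref{eqChar}. If $f$ is
not injective on $T$, we apply Proposition~\ref{propCover}(i)
and~\eqref{eqChar}. Otherwise $f$ is an embedding of $Y$ in $\Omega$ with
clopen image $C$, by Proposition~\ref{propCover}(ii) and
Lemma~\ref{lemLocal}. In particular $c(Y)=c$ is finite.

(i) By Proposition~\ref{propMinimal}, $T$ is eventually dendric with slope
$dk$. The shift $Y$ is a union of at most $d$ minimal shifts. They form a
separated partition, so their number is also at most $c$. Let $T'$ be the
tree set of characteristic $c$ given by Proposition~\ref{propEmbed}(ii),
and let $m$ be its number of letters. Then $p_T(n)\le p_{T'}(n)=(m-c)n+c$
for $n\ge1$. Equality holds for large $n$, since the cylinders of long
words of $T$ are linked. Comparing the slopes gives $m-c=dk$.

(ii) The equivalence is Proposition~\ref{propCriterion}. If $c=1$, then $H$
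has index $d$ by Lemmas~\ref{lemUpper} and~\ref{lemLower}, so its rank is
$dk+1$. Since $T$ is a tree set of slope $dk$, the alphabet $B$ has $dk+1$
letters. Thus the words $f(b)$ form a basis of $H$.

(iii) For a minimal subshift $Z$ of $Y$, Lemmas~\ref{lemFree}
and~\ref{lemUpper} give $d\le[F_A:H]\le d_Z\le d$. Hence the index is $d$,
and $d_Z=d$, which means that $Z=Y$.
\end{proof}

\subsection{Bifix codes}
We end with two converses of the theorem of~\cite{MBD}. The first concerns
the code. It explains why, outside the bifix case, one has to pass to the
biextendable part of $f^{-1}(S)$.

\begin{corollary}
Let $S$ be as in Theorem~\ref{thMain} and let $f$ be nonerasing. The set
$f^{-1}(S)$ is a tree set containing $B$ if and only if $f$ is a coding
morphism for an $S$-maximal bifix code.
\end{corollary}
\begin{proof}
The condition is sufficient by Example~\ref{exKnown}. Conversely, if
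$f^{-1}(S)$ is a tree set, it is equal to $T$, and $f$ is injective on $T$.
Suppose that $f(b)$ is a prefix of $f(b')$ with $b\ne b'$. Then $wb'\in T$
implies $wb\in T$. So the infinitely many pasts of the points of $[b']$ are
all special, contrary to Lemma~\ref{lemSimple}. Thus $X$ is a prefix code,
and symmetrically a suffix code.

Let $x\in C$ and let $x'$ have the same past. Some factorization of $x'$
coincides near $-\infty$ with the factorization of $x$ having a cut at $0$.
As $X$ is prefix, they coincide up to $0$, so $x'\in C$. The same holds for
futures. Since $C$ is clopen and $\Omega$ is linked, $C=\Omega$. Hence
every word of $S$ is comparable for the prefix order with a word of $X$,
and $X$ is $S$-maximal.
\end{proof}

The second converse concerns the set.

\begin{theorem}\label{thConverse}
Let $S$ be the language of an infinite minimal shift, with $A\subset S$,
and let $f$ be a coding morphism for a finite $S$-maximal bifix code $X$.
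Then $S$ is a tree set if and only if $f^{-1}(S)$ is a tree set and $X$ is
a basis of a subgroup of $F_A$.
\end{theorem}
\begin{proof}
By Example~\ref{exKnown}, $C=\Omega$ and $T=f^{-1}(S)$. The conditions are
necessary by Theorem~\ref{thMain}. Suppose that they hold. The inverse of
$f:Y\to\Omega$ is an embedding of $\Omega$ onto the shift of the tree set
$T$, so $\Omega$ is linked. By Proposition~\ref{propMinimal}, $S$ is
eventually dendric, and its slope $k'$ satisfies $\Card(B)-1=dk'$. By
Proposition~\ref{propEmbed}(ii), $S$ is a letter-to-letter image of a tree
set $S'$, with $p_S(n)=p_{S'}(n)$ for large $n$. So $S'$ has $k'+1$
letters.

By Lemma~\ref{lemUpper}, $H$ has index at most $d$. Since $X$ is a basis of
$H$, we get $dk'=\Card(B)-1\le d(\Card(A)-1)$. Thus $S'$ has at most
$\Card(A)$ letters, and the morphism from $S'$ onto $S$ only renames them.
\end{proof}

The condition on $X$ cannot be dropped.

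\begin{example}
Decode the Fibonacci set by its words of length $4$, writing $1,2,3,4,5$
for $aaba$, $abaa$, $abab$, $baab$, $baba$. We get a uniformly recurrent
tree set $S'$ whose words of length $2$ are
\[
13,\ 14,\ 24,\ 25,\ 31,\ 41,\ 42,\ 52,\ 53.
\]
Let $S$ be obtained from $S'$ by replacing the letter $5$ with $3$. These
nine words remain distinct. So $S$ and $S'$ have the same decoding by their
words of length $2$, and this decoding is a tree set. But $S$ has four
letters and nine words of length $2$, so it is not a tree set,
by~\eqref{eqChar}.
\end{example}

\end{document}
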